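\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,a4wide}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\idrank}{\operatorname{idrank}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\Ga}{\Gamma}
\newcommand{\gR}{\mathscr R}
\newcommand{\gL}{\mathscr L}
\newcommand{\gJ}{\mathscr J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\set}[2]{\{#1:#2\}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
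\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}

\title{The idempotent rank of a finite semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be any finite semigroup generated by its idempotents. We show that the idempotent rank of $S$ is the largest number of maximal subsemigroups of $S$ such that no idempotent is missing from two of them, and that an idempotent generating set of minimal size can be found in time polynomial in $|S|$. The proof identifies the idempotent generating sets of $S$ with the dijoins of certain digraphs. This extends Howie's tournament criterion to all finite idempotent generated semigroups, and allows the Lucchesi--Younger theorem to be applied. We deduce that the rank and idempotent rank are equal if $S$ is a regular $*$-semigroup, or if its $\gJ$-related idempotents are conjugate, and we calculate them for the semigroup generated by the idempotents of any finite ring. In general, no function of the rank bounds the idempotent rank. We also find the asymptotic number of minimal idempotent generating sets of the proper ideals of the full transformation monoid.
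\end{abstract}

\section{Introduction}\label{sect:intro}

Let $S$ be a finite semigroup, with set of idempotents $E=E(S)$. For $X\sub S$, denote by $\la X\ra$ the subsemigroup generated by $X$; the empty set counts as a subsemigroup. The \emph{rank} of $S$, written $\rank(S)$, is the least size of a generating set. When $S=\la E\ra$, the \emph{idempotent rank} $\idrank(S)$ is the least size of a generating set contained in $E$, and an idempotent generating set of this size is called \emph{minimal}. More generally, if $A\sub S$ and $S=\la A\cup E\ra$, then $\rank(S:A)$ and $\idrank(S:A)$ are the least numbers of elements, and of idempotents, that generate $S$ together with $A$. Taking $A=\{1\}$ gives the usual convention for monoids.

The model for this subject is the full transformation monoid $\cT_n$, whose group of units is the symmetric group $\cS_n$. Howie proved that $\cT_n\sm\cS_n$ is idempotent generated \cite{Howie66}, and that for $n\geq3$ its minimal idempotent generating sets correspond to the strongly connected tournaments on $n$ vertices \cite{Howie78}. Its rank and idempotent rank are both $\binom n2$ \cite{GH87}. Results of the same kind followed for the ideals of $\cT_n$ \cite{HM90}, for matrices and independence algebras \cite{Dawlings,Gray07}, for transformations with a given kernel type \cite{LS02}, and for diagram monoids \cite{EG17}; relative versions appear in \cite{KSW}. Dolinka and East \cite{DE} treated the monoid generated by the idempotent transformations that preserve a uniform partition. They found its rank and idempotent rank, which again agree, and they classified and counted its minimal idempotent generating sets by means of strongly connected digraphs. The two ranks do not always agree: they differ for some non-uniform partitions \cite{DEM}, and for order-preserving transformations \cite{GH92}.

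These papers ask the same three questions about different semigroups. Which sets of idempotents generate? How few will do? When is that number equal to the rank? The general theory so far concerns completely $0$-simple semigroups. Graham \cite{Graham} and Houghton \cite{Houghton} described products of idempotents in such a semigroup by a bipartite graph. The rank is known \cite{Gray14}, and Gray \cite{Gray08} characterised equality of the two ranks, using a strengthening of Hall's marriage condition. East and Gray \cite{EG17} developed this further for regular $*$-semigroups generated by their maximal $\gJ$-classes. As far as we know, there has been no formula or efficient algorithm for the idempotent rank itself, even in the completely $0$-simple case.

This article answers the three questions for every finite idempotent generated semigroup $S$, regular or not. We obtain:
\begin{enumerate}[(i)]
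\item a classification of the idempotent generating sets of $S$ --- see Theorem \ref{thm:dijoin},
\item a min--max theorem, stating that $\idrank(S)$ is the largest number of maximal subsemigroups such that no idempotent is missing from two of them, and a polynomial-time algorithm that finds a minimal idempotent generating set --- see Theorem \ref{thm:main},
\item a formula for $\rank(S)$, hence an efficient test for equality of the two ranks, and semigroups with three generators and arbitrarily large idempotent rank --- see Theorem \ref{thm:rank} and Proposition \ref{prop:gap},
\item two general reasons for equality of the two ranks, one involving involutions and the other automorphisms, with an application to finite rings --- see Theorems \ref{thm:star}, \ref{thm:trans} and \ref{thm:ring},
\item the asymptotic number of minimal idempotent generating sets of the proper ideals of $\cT_n$ --- see Theorem \ref{thm:count}.
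\end{enumerate}

Our method attaches a digraph to each regular $\gJ$-class. Its ingredients have been used before: Graham \cite{Graham} encoded generators of a $0$-simple semigroup as arcs, and Donoven, Mitchell and Wilson \cite{DMW}, building on \cite{GGR}, used the action of the higher $\gJ$-classes on $\gR$- and $\gL$-classes to compute maximal subsemigroups. The point here is that, when these are assembled into one digraph, choosing an \emph{idempotent} generator amounts to adding the reverse of an arc that is already present. Making a digraph strongly connected with the fewest such additions is the problem solved by Lucchesi and Younger \cite{LY} and Frank \cite{Frank}.

\section{Preliminaries on semigroups and digraphs}\label{sect:prelim}

All semigroups are finite, and transformations act on the right. We write $R_x$, $L_x$ and $J_x$ for the classes of $x$ under Green's relations $\gR$, $\gL$ and $\gJ$, and $J_x\leq J_y$ if $x\in S^1yS^1$. A $\gJ$-class is \emph{regular} if it contains an idempotent. We use the following standard facts; see \cite[Chapter 2]{HowieBook} and \cite[Appendix A]{RS}.
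\begin{enumerate}[(G1)]
\item The relation $\gR$ is a left congruence, and $\gL$ is a right congruence.
\item If $xy\in J_x$ then $xy\in R_x$. If $xy\in J_y$ then $xy\in L_y$.
\item Within a $\gJ$-class, every $\gR$-class meets every $\gL$-class. If the $\gJ$-class is regular, each of these classes contains an idempotent. An idempotent $e$ is a left identity for $R_e$ and a right identity for $L_e$, and $R_e\cap L_e$ is a group.
\item If $x,y$ lie in a $\gJ$-class $J$, then $xy\in J$ if and only if $L_x\cap R_y$ contains an idempotent.
\end{enumerate}

Digraphs may have loops and parallel arcs, and paths are directed. A digraph is \emph{connected} if its underlying graph is. A \emph{source} is a strongly connected component that no arc enters, and a \emph{sink} is one that no arc leaves. Call a set $Y$ of vertices \emph{closed} if it is non-empty and proper, and no arc leaves it. The set $\delta(Y)$ of arcs entering a closed set $Y$ is a \emph{dicut}, and a set of arcs meeting every dicut is a \emph{dijoin}. A digraph is strongly connected precisely when it has no closed set. Hence a set $F$ of arcs is a dijoin if and only if adding the reverse of each arc of $F$ produces a strongly connected digraph.

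\begin{thm}[Lucchesi and Younger \cite{LY}, Frank \cite{Frank}]\label{thm:LY}
Let each arc $a$ of a connected digraph have a non-negative integer weight $w(a)$. The least weight of a dijoin equals the greatest length of a list of closed sets $Y_1,\ldots,Y_k$, with repetitions allowed, such that each arc $a$ belongs to $\delta(Y_i)$ for at most $w(a)$ indices $i$. A dijoin of least weight can be found in polynomial time. \qed
\end{thm}

In particular, the least size $\tau(D)$ of a dijoin of a connected digraph $D$ is the greatest number of pairwise disjoint dicuts.

\begin{thm}[Eswaran and Tarjan \cite{ET}]\label{thm:ET}
If a connected digraph is not strongly connected, and has $s$ sources and $t$ sinks, then the least number of new arcs that make it strongly connected is $\max(s,t)$. \qed
\end{thm}

The next formula is due to Frank, Seb\H o and Tardos \cite{FST}; we include a short proof. Write $c(B-Z)$ for the number of connected components left when a set $Z$ of vertices is deleted from $B$.

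\begin{lemma}\label{lem:FST}
Let $B$ be a connected bipartite digraph with non-empty parts $V$ and $W$, and all arcs directed from $V$ to $W$. Then
\[
\tau(B)=\max_{\cQ}\sum_{Z\in\cQ}c(B-Z),
\]
where $\cQ$ ranges over the partitions of $V$. The same holds with partitions of $W$.
\end{lemma}

\begin{proof}
For $Z\sub V$ non-empty, each component of $B-Z$ is closed, and is entered only from $Z$. So a partition $\cQ$ yields $\sum_{Z}c(B-Z)$ disjoint dicuts.

Conversely, take closed sets $Y_1,\ldots,Y_k$ with disjoint dicuts, where $k=\tau(B)$, and with $\sum|Y_i|^2$ as large as possible. Say that two sets \emph{overlap} if they meet, neither contains the other, and some vertex lies in neither. If $Y_i$ and $Y_j$ overlapped, we could replace them by $Y_i\cap Y_j$ and $Y_i\cup Y_j$, keeping the dicuts disjoint and increasing the sum. So no two overlap. Let $\cQ$ be the partition of $V$ in which two vertices share a part when they belong to the same sets $Y_i$.

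Suppose $v\to w$ and $v'\to w'$ belong to $\delta(Y_i)$, and that $v\in Y_j$ and $v'\notin Y_j$. Then $w\in Y_j$ since $Y_j$ is closed, and $w'\notin Y_j$ since the dicuts are disjoint. The four vertices show that $Y_i$ and $Y_j$ overlap, a contradiction. Thus all arcs of the non-empty set $\delta(Y_i)$ start in one part $Z_i\in\cQ$. This part misses $Y_i$, and $Y_i$ is a union of components of $B-Z_i$. If $Z_i=Z_j$ with $i\neq j$, then $Y_i\cup Y_j$ misses $Z_i$, and neither set contains the other, again because the dicuts are disjoint. So $Y_i\cap Y_j=\emptyset$. It follows that $k\leq\sum_Zc(B-Z)$. Reversing all arcs gives the statement for $W$.
\end{proof}

A real function $\phi$ on the subsets of a set is \emph{submodular} if $\phi(X\cap X')+\phi(X\cup X')\leq\phi(X)+\phi(X')$ for all $X,X'$. The last lemma of this section is the ``atom'' argument of Watkins \cite{Watkins} and Mader \cite{Mader}.

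\begin{lemma}\label{lem:atom}
Let a group $G$ act transitively on a finite set $V$ with $|V|\geq2$, and let $\phi$ be a $G$-invariant submodular function. Then the minimum of $\phi$ over the non-empty proper subsets of $V$ is attained at $Z$ or $V\sm Z$, for some part $Z$ of a $G$-invariant partition of $V$ with at least two parts.
\end{lemma}

\begin{proof}
Let $Z$ have least size among the minimisers and their complements, so that $|Z|\leq|V|/2$. Replacing $\phi$ by $X\mapsto\phi(V\sm X)$ if necessary, we may assume $Z$ is a minimiser. If $Zg$ meets $Z$, where $g\in G$, then $Z\cup Zg\neq V$, and submodularity shows that $Z\cap Zg$ is a minimiser. So $Zg=Z$. Hence the translates of $Z$ partition $V$.
\end{proof}

\section{Generating sets}\label{sect:gen}

In this section we fix a semigroup $S$ and a subset $A$ with $S=\la A\cup E\ra$, where $E=E(S)$. The main case is $A=\emptyset$. For a regular $\gJ$-class $J$, put
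\[
U_J=\la A\cup\set{e\in E}{J_e>J}\ra.
\]
If $J_x>J$, then every factor of $x$ also lies strictly above $J$, so $x\in U_J$.

\begin{defn}\label{defn:Gamma}
The vertex set of the digraph $\Ga_J$ is the disjoint union of the set of $\gR$-classes in $J$ and the set of $\gL$-classes in $J$. Its arcs are:
\begin{enumerate}[(a)]
\item $L_e\to R_e$, for each $e\in E\cap J$;
\item $L_x\to L_{xu}$, whenever $u\in U_J$ and $x,xu\in J$;
\item $R_{ux}\to R_x$, whenever $u\in U_J$ and $x,ux\in J$;
\item $R_u\to L_u$, for each $u\in U_J\cap J$.
\end{enumerate}
We identify each arc of type (a) with its idempotent. For $X\sub S$, we obtain $\Ga_J+X$ from $\Ga_J$ by adding an arc $R_x\to L_x$ for each $x\in X\cap J$.
\end{defn}

The arcs of type (a) form the Graham--Houghton graph of $J$. By (G3), each $\gL$-class is the tail of such an arc, and each $\gR$-class is the head of one. In particular, every source contains an $\gL$-class and every sink contains an $\gR$-class.

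\begin{lemma}\label{lem:path}
Let $X\sub J$, and put $T=\la U_J\cup X\ra$. Let $R$ be an $\gR$-class and $L$ an $\gL$-class in $J$. Then $T\cap R\cap L\neq\emptyset$ if and only if $\Ga_J+X$ has a path from $R$ to $L$.
\end{lemma}

\begin{proof}
Let $t\in T\cap R\cap L$. If $t\in U_J$, there is an arc $R\to L$ of type (d). Otherwise $t=u_0x_1u_1\cdots x_ku_k$, where $k\geq1$, each $x_i\in X$, and each $u_i$ belongs to $U_J$ or is absent. Any product of consecutive factors that includes some $x_i$ lies in $J$. By (G2), we have $R=R_{u_0x_1}$ and $L=L_{x_ku_k}$. By (G4), each $L_{x_iu_i}\cap R_{x_{i+1}}$ contains an idempotent. So we have a walk
\[
R_{u_0x_1}\to R_{x_1}\to L_{x_1}\to L_{x_1u_1}\to R_{x_2}\to\cdots\to L_{x_k}\to L_{x_ku_k},
\]
in which the steps corresponding to absent $u_i$ are omitted.

For the converse, call an $\gL$-class $L'$ \emph{good} if $T\cap R\cap L'\neq\emptyset$, and an $\gR$-class $R'$ \emph{good} if $tR'\sub R$ for some $t\in T^1$. Clearly $R$ is good. It suffices to show that the head of an arc is good whenever its tail is.

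Suppose $t\in T\cap R\cap L_e$, with $e\in E\cap J$. For $y\in R_e$, (G1) gives $ty\mathrel{\gR}te=t$. So $R_e$ is good.

Suppose $t\in T\cap R\cap L_x$, with $u\in U_J$ and $xu\in J$. Then $tu\in L_{xu}$ by (G1), and so $tu\in R$ by (G2). So $L_{xu}$ is good.

Suppose $tR_{ux}\sub R$, with $t\in T^1$ and $u\in U_J$. Since $uR_x\sub R_{ux}$, we have $(tu)R_x\sub R$. So $R_x$ is good.

Finally, suppose $tR_z\sub R$, with $t\in T^1$ and $z\in X\cup(U_J\cap J)$. Then $tz\in T\cap R$, and $tz\in L_z$ by (G2). So $L_z$ is good.
\end{proof}

\begin{prop}\label{prop:gen}
Let $X\sub S$. Then $S=\la A\cup X\ra$ if and only if $\Ga_J+X$ is strongly connected for every regular $\gJ$-class $J$.
\end{prop}

\begin{proof}
Suppose $S=\la A\cup X\ra$. The factors of an element of $J$ lie in or above $J$, so $J\sub\la U_J\cup(X\cap J)\ra$. By Lemma \ref{lem:path} and (G3), each $\gR$-class reaches each $\gL$-class in $\Ga_J+X$. Every vertex reaches an $\gR$-class and is reached from an $\gL$-class, so $\Ga_J+X$ is strongly connected.

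Conversely, suppose all these digraphs are strongly connected, but that $T=\la A\cup X\ra$ is not $S$. Then some idempotent $e$ lies outside $T$. Choose it with $J=J_e$ maximal, so that $U_J\sub T$. By Lemma \ref{lem:path}, $T$ contains an element of the finite group $R_e\cap L_e$. A power of that element is $e$, a contradiction.
\end{proof}

For an idempotent $e\in J$, the added arc $R_e\to L_e$ is the reverse of the arc $e$. Proposition \ref{prop:gen} therefore gives the following classification.

\begin{thm}\label{thm:dijoin}
Let $F\sub E$. Then $S=\la A\cup F\ra$ if and only if $F\cap J$ is a dijoin of $\Ga_J$ for every regular $\gJ$-class $J$. In particular, each $\Ga_J$ is connected, and has $E\cap J$ as a dijoin. \qed
\end{thm}

\begin{eg}
Let $S=\cT_n\sm\cS_n$ with $n\geq2$, let $A=\emptyset$, and let $J$ consist of the maps of rank $n-1$. Since $S=\la J\ra$, the digraphs of all other $\gJ$-classes are already strongly connected. The vertices of $\Ga_J$ are the classes $L_j$ of maps whose image omits $j$, and the classes $R_{\{i,j\}}$ of maps that identify $i$ and $j$. The idempotent $e_{ij}$, which sends $j$ to $i$ and fixes everything else, is the arc $L_j\to R_{\{i,j\}}$. Its reverse creates a path from $L_i$ to $L_j$. So $F$ generates $S$ precisely when the arcs $i\to j$ with $e_{ij}\in F$ join every pair of points and form a strongly connected digraph. This is Howie's criterion \cite{Howie78}.
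\end{eg}

\section{Rank and idempotent rank}\label{sect:rank}

We keep the notation of Section \ref{sect:gen}. Let $\iota(J)$ be the least size of a dijoin of $\Ga_J$ that consists of idempotents. By Theorem \ref{thm:dijoin},
\[
\idrank(S:A)=\sum_J\iota(J),
\]
where the sum is over the regular $\gJ$-classes. We can now prove the main theorem, which allows the idempotents to have weights.

\begin{thm}\label{thm:main}
Let $S$ be a finite semigroup with $S=\la A\cup E\ra$, and give each $e\in E=E(S)$ a non-negative integer weight $w(e)$. The following numbers are equal:
\begin{enumerate}[\rm(i)]
\item the least total weight of a set $F\sub E$ with $S=\la A\cup F\ra$;
\item the greatest length of a list $M_1,\ldots,M_k$ of maximal subsemigroups containing $A$, with repetitions allowed, such that each $e\in E$ lies outside $M_i$ for at most $w(e)$ indices $i$.
\end{enumerate}
A set $F$ of least weight can be found in polynomial time from $A$, $w$ and the multiplication table of $S$.

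In particular, if $S$ is idempotent generated, then $\idrank(S)$ is the largest number of maximal subsemigroups of $S$ such that no idempotent is missing from two of them.
\end{thm}

\begin{proof}
A set $F$ as in (i) contains an element outside each $M_i$. So $k\leq\sum_{e\in F}|\set i{e\notin M_i}|\leq w(F)$ for any list as in (ii).

For each regular $J$, extend $w$ to $\Ga_J$ by giving weight $1+w(E)$ to the arcs of types (b), (c) and (d). Since $E\cap J$ is a dijoin, a dijoin $F_J$ of least weight consists of idempotents. Put $F=\bigcup_JF_J$. Then $S=\la A\cup F\ra$ by Theorem \ref{thm:dijoin}.

Theorem \ref{thm:LY} provides a list of $w(F_J)$ closed sets of $\Ga_J$ whose dicuts contain each $e\in E\cap J$ at most $w(e)$ times. Let $Y$ be one of these sets. The idempotents of $J$ outside $\delta(Y)$ do not form a dijoin. So by Theorem \ref{thm:dijoin}, $\la A\cup(E\sm\delta(Y))\ra$ is a proper subsemigroup, and it lies in some maximal subsemigroup $M_Y$. Every idempotent outside $M_Y$ belongs to $\delta(Y)$. Taking all $Y$ from all the lists, we obtain a list as in (ii) of length $w(F)$. This proves the equality.

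Green's relations, the $\gJ$-order and the subsemigroups $U_J$ can be computed from the table in polynomial time, and hence so can the digraphs $\Ga_J$. The algorithm of Theorem \ref{thm:LY} then finds each $F_J$. The last assertion is the case $A=\emptyset$, $w=1$.
\end{proof}

\begin{rem}
The analogous statement for arbitrary generators of arbitrary finite semigroups is false. The Klein four-group has rank $2$, but any two of its maximal subsemigroups miss a common element.

The use of Theorem \ref{thm:LY} is natural, since the least dijoin problem is a special case of ours. Given a connected digraph $D$ without loops or parallel arcs, form the Rees $0$-matrix semigroup $S$ over the trivial group, with both index sets equal to the vertex set of $D$, and with $p_{\lambda i}\neq0$ when $\lambda=i$ or $\lambda\to i$. If $A$ consists of $0$ and the diagonal idempotents, then $\idrank(S:A)=\tau(D)$.
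\end{rem}

The same digraphs determine the rank. Write $s(J)$ and $t(J)$ for the numbers of sources and sinks of $\Ga_J$, and put
\[
\rho(J)=\begin{cases}0&\text{if $\Ga_J$ is strongly connected,}\\ \max(s(J),t(J))&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{thm:rank}
We have $\rank(S:A)=\sum_J\rho(J)$, summed over the regular $\gJ$-classes. The rank and idempotent rank are equal if and only if $\iota(J)=\rho(J)$ for all $J$, and this can be decided in polynomial time.
\end{thm}

\begin{proof}
By Proposition \ref{prop:gen} and Theorem \ref{thm:ET}, at least $\rho(J)$ generators from $J$ are needed. Conversely, take $\rho(J)$ new arcs that make $\Ga_J$ strongly connected. Each new arc $v\to v'$ may be replaced by an arc $R\to L$, where $R$ is an $\gR$-class reached from $v$ in $\Ga_J$, and $L$ is an $\gL$-class that reaches $v'$. This arc is supplied by any element of $R\cap L$. The remaining statements follow from $\rho(J)\leq\iota(J)$ and Theorem \ref{thm:main}.
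\end{proof}

From now on, $A=\emptyset$. Many of the semigroups in the literature are generated by one $\gJ$-class, as is any completely $0$-simple semigroup with zero divisors. For these, the formula involves only the Graham--Houghton graph.

\begin{cor}\label{cor:simple}
Let $S$ be idempotent generated, and suppose $S=\la J\ra$ for a $\gJ$-class $J$ with Graham--Houghton graph $B$. Then
\[
\idrank(S)=\max_{\cQ}\sum_{Z\in\cQ}c(B-Z),
\]
where $\cQ$ ranges over the partitions of the set of $\gR$-classes in $J$. If $J$ has at least as many $\gR$-classes as $\gL$-classes, then $\rank(S)=\idrank(S)$ if and only if, for all $k\geq1$, deleting any $k$ $\gR$-classes from $B$ leaves at most $k$ components. The left--right dual statements also hold.
\end{cor}

\begin{proof}
Here $J$ is the greatest $\gJ$-class, so it is regular, $U_J=\emptyset$, and $\Ga_J$ is $B$ directed towards the $\gR$-classes. The other digraphs are strongly connected, by Proposition \ref{prop:gen} with $X=J$. So the formula follows from Lemma \ref{lem:FST}. In the second statement, $\rank(S)$ is the number $p$ of $\gR$-classes in $J$. If $c(B-Z)\leq|Z|$ for all non-empty $Z$, then every sum in the formula is at most $p$. If $c(B-Z)>|Z|$, then the partition into $Z$ and singletons gives a sum greater than $p$.
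\end{proof}

We close this section by showing that the two ranks can be arbitrarily far apart.

\begin{prop}\label{prop:gap}
For each $n\geq2$ there is a finite idempotent generated semigroup $S$ with $\rank(S)\leq3$ and $\idrank(S)\geq n-1$.
\end{prop}

\begin{proof}
We use partial transformations of $\{1,\ldots,n\}$. Let $u$ fix the even points, send each odd $k<n$ to $k+1$, and be undefined elsewhere. Define $v$ in the same way, with ``odd'' and ``even'' interchanged. Both are idempotents. For $0\leq j\leq n$ and $1\leq k\leq n$, let $[j,k]$ be the constant map with value $k$ and domain $D_j=\{j,j+1\}\cap\{1,\ldots,n\}$. The preimage of $D_j$ under $u$ or $v$ is $D_j$, $D_{j-1}$ or empty. So $\la u,v\ra$, the maps $[j,k]$ and the empty map together form a semigroup $S$.

Put $z=[n,1]$. For $j\geq1$, multiplying $[j,k]$ on the left by whichever of $u,v$ fixes $j$ gives $[j-1,k]$. For $k<n$, multiplying it on the right by one of $u,v$ gives $[j,k+1]$. Also $z^2$ is empty. Hence $S=\la u,v,z\ra$. Since $z=[n,n][n-1,n-1]\cdots[1,1]$ is a product of idempotents, $S$ is idempotent generated.

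The only idempotents of $S$ that send some point to a smaller one are the $[j,j]$ with $1\leq j<n$, and $[j,j]$ moves only $j+1$, which it sends to $j$. As $z$ sends $n$ to $1$, all $n-1$ of them occur in any factorisation of $z$ into idempotents.
\end{proof}

\section{Semigroups with symmetry}\label{sect:sym}

Proposition \ref{prop:gap} shows that the frequent equality of the two ranks needs an explanation. In this section we show that symmetry provides one. Throughout, $S$ is idempotent generated.

An \emph{involution} is a map $x\mapsto x^*$ with $x^{**}=x$ and $(xy)^*=y^*x^*$, and a \emph{projection} is an element $p=p^2=p^*$. The next theorem extends results of East and Gray \cite{EG17}, by dropping the assumption that the maximal $\gJ$-classes generate.

\begin{thm}\label{thm:star}
Suppose $S$ has an involution such that every idempotent is $\gL$-related to a projection. Then $S$ is generated by a set of $\rank(S)$ projections. In particular, $\rank(S)=\idrank(S)$.
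\end{thm}

\begin{proof}
Let $J$ be regular, with $\Ga_J$ not strongly connected. Since $J$ contains a projection, $J^*=J$ and $U_J^*=U_J$. The involution interchanges $\gR$- and $\gL$-classes. By Definition \ref{defn:Gamma}, if $v\to v'$ is an arc then so is $v'^*\to v^*$. Hence $K\mapsto K^*$ is a bijection from the sources to the sinks, and $\rho(J)=s(J)$.

For each source $K$, choose a projection $p$ with $L_p\in K$, and let $F_J$ be the set of these projections. As $R_p=L_p^*$, the digraph $\Ga_J+F_J$ has an arc from $K^*$ to $K$ for every source $K$. Any arc of $\Ga_J$ lies on a walk from a source $K_1$ to a sink $K_2^*$. The involution turns this into a walk from $K_2$ to $K_1^*$. Together with the added arcs, these give a closed walk through $K_1,K_2^*,K_2,K_1^*$ in turn. So every arc of the connected digraph $\Ga_J$ lies on a closed walk in $\Ga_J+F_J$, and the latter is strongly connected. Now apply Proposition \ref{prop:gen} and Theorem \ref{thm:rank} to the union of the sets $F_J$.
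\end{proof}

\begin{rem}
A \emph{regular $*$-semigroup} is a semigroup with an involution satisfying $xx^*x=x$. Its ideals are closed under $*$, and $e^*e$ is a projection $\gL$-related to $e$. So Theorem \ref{thm:star} applies to $\la E(I)\ra$ for every ideal $I$ of every finite regular $*$-semigroup. This covers the partition, Brauer, Jones and Motzkin monoids.
\end{rem}

Next we consider automorphisms. Let $J$ be a regular $\gJ$-class, and $\cQ$ a partition of the set of sources of $\Ga_J$. A sink \emph{crosses} $\cQ$ if it can be reached from sources in two different parts of $\cQ$. Let $\cro(\cQ)$ be the number of sinks that cross $\cQ$.

\begin{thm}\label{thm:trans}
Suppose a group $G$ of automorphisms of $S$ preserves the regular $\gJ$-class $J$, and is transitive on the $\gL$-classes in $J$. If $\Ga_J$ is not strongly connected, then
\[
\iota(J)=t(J)+d,
\]
where $d$ is the least non-negative integer such that $\cro(\cQ)+d\geq|\cQ|$ for every $G$-invariant partition $\cQ$ of the sources with at least two parts.
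\end{thm}

\begin{proof}
The group $G$ acts on $\Ga_J$. Let $V$ and $W$ be the sets of sources and sinks; they are disjoint, since $\Ga_J$ is connected. Every source contains an $\gL$-class. So by transitivity every $\gL$-class lies in a source, and $G$ is transitive on $V$. Write $t=t(J)$.

\smallskip\noindent\emph{Step 1: the lower bound.}
Let $F\sub E\cap J$ be a dijoin. Each sink contains $R_f$ for some $f\in F$, so $|F|\geq t$. Now let $\cQ$ be a partition of $V$ with at least two parts. For $Z\in\cQ$, the vertices reachable from sources outside $Z$ form a closed set, which is entered by some $f_Z\in F$. The source containing $L_{f_Z}$ belongs to $Z$, so the $f_Z$ are distinct. Each $R_{f_Z}$ is reachable from sources both in and outside $Z$, so it does not lie in a sink that fails to cross $\cQ$. Those sinks account for $t-\cro(\cQ)$ further members of $F$. Hence $|F|\geq t+|\cQ|-\cro(\cQ)$, and so $\iota(J)\geq t+d$.

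\smallskip\noindent\emph{Step 2: reduction to a bipartite digraph.}
We claim that if a source $K$ reaches an $\gR$-class $R$, then there is an arc of type (a) from $K$ to $R$. Take a path to $R$ from an $\gL$-class in $K$. The last $\gL$-class on it lies in a source, which must be $K$. It is followed by an arc of type (a), and then by arcs of type (c). So it suffices to show that if $e\in R_{ux}$ is an idempotent with $L_e\in K$, where $u\in U_J$ and $x,ux\in J$, then there is an arc of type (a) from $K$ to $R_x$. Now $eux=ux\in J$, so $eu\in J$, and $L_{eu}\cap R_x$ contains an idempotent by (G4). There is an arc $L_e\to L_{eu}$, and $L_{eu}$ lies in a source, so $L_{eu}\in K$. This proves the claim.

For $C\in W$, let $N(C)$ be the non-empty set of sources that reach $C$. Let $B$ be the bipartite digraph on $V\cup W$ with an arc $K\to C$ for each $K\in N(C)$. For a vertex of $\Ga_J$, the sources that reach it and the sinks it reaches lie in one component of $B$, and this component is the same for both ends of an arc. So $B$ is connected. Given a dijoin of $B$, use the claim to choose an idempotent from $K$ to $C$ for each of its arcs $K\to C$. Adding the reverses of these to $\Ga_J$ makes all sources and sinks mutually reachable, and hence gives a strongly connected digraph. Thus $\iota(J)\leq\tau(B)$.

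\smallskip\noindent\emph{Step 3: the upper bound.}
If $|V|=1$, then $\tau(B)=t$, so assume $|V|\geq2$. Let $O$ be a smallest orbit of $G$ on $W$. Put $y_C=1+d/|O|$ for $C\in O$, and $y_C=1$ for all other sinks. We claim that, for each $G$-invariant partition $\cQ$ of $V$ with at least two parts,
\begin{equation}\label{eq:cross}
\sum_{C\text{ crosses }\cQ}y_C\geq|\cQ|.
\end{equation}
This is clear if $\cro(\cQ)\geq|\cQ|$, so suppose otherwise. Some sink crosses $\cQ$, as $B$ is connected, and so does every sink in its orbit. Hence $|O|\leq\cro(\cQ)<|\cQ|$. An orbit of sinks that do not cross $\cQ$ maps onto $\cQ$, by sending $C$ to the part containing $N(C)$, and so has size at least $|\cQ|$. Therefore the sinks in $O$ cross $\cQ$, and the sum is $\cro(\cQ)+d\geq|\cQ|$.

Give the arc $K\to C$ of $B$ the weight $y_C/|N(C)|$, so that the total weight is $t+d$. For $X\sub V$, define
\[
\phi(X)=\sum_{C:\,N(C)\not\sub X}y_C\frac{|N(C)\cap X|}{|N(C)|}
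=\sum_{C}y_C\frac{|N(C)\cap X|}{|N(C)|}-\sum_{C:\,N(C)\sub X}y_C.
\]
This function is $G$-invariant, and the second expression shows that it is submodular. With $\cQ$ as above, let $m_C$ be the number of parts that meet $N(C)$. Then
\[
\sum_{Z\in\cQ}\phi(Z)=\sum_{C\text{ crosses }\cQ}y_C
\qquad\text{and}\qquad
\sum_{Z\in\cQ}\phi(V\sm Z)=\sum_C(m_C-1)y_C.
\]
Both sums are at least $|\cQ|$, by \eqref{eq:cross}. Since $G$ is transitive on $\cQ$, we have $\phi(Z)\geq1$ and $\phi(V\sm Z)\geq1$ for each $Z\in\cQ$. By Lemma \ref{lem:atom}, $\phi(X)\geq1$ for every non-empty proper subset $X$ of $V$.

Now let $Y$ be a closed set of $B$, and put $X=V\sm Y$, which is non-empty. If $X=V$, then $\delta(Y)$ contains all the arcs into some $C\in W$, and these have total weight $y_C\geq1$. Otherwise, $Y$ contains every $C$ with $N(C)\not\sub X$, so $\delta(Y)$ has weight at least $\phi(X)\geq1$. As every dicut has weight at least $1$, there are at most $t+d$ disjoint dicuts. Theorem \ref{thm:LY} gives $\tau(B)\leq t+d$.
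\end{proof}

\begin{cor}\label{cor:trans}
Suppose that, for each regular $\gJ$-class $J$ of $S$, the stabiliser of $J$ in $\Aut(S)$ is transitive on the $\gL$-classes in $J$.
\begin{enumerate}[\rm(i)]
\item We have $\idrank(S)<2\rank(S)$.
\item If each stabiliser is also transitive on the $\gR$-classes in $J$, then $\idrank(S)=\rank(S)$.
\end{enumerate}
In particular, the two ranks are equal if any two $\gJ$-related idempotents are conjugate under $\Aut(S)$.
\end{cor}

\begin{proof}
In Theorem \ref{thm:trans} we have $d<s(J)$, so $\iota(J)<2\rho(J)$ whenever $\rho(J)>0$. This gives (i). In (ii), the group is transitive on the sinks. Since some sink crosses each relevant $\cQ$, they all do. So $d=\max(0,s(J)-t(J))$, and $\iota(J)=\rho(J)$.
\end{proof}

\begin{rem}
The constant $2$ is best possible. For $n\geq2$, take the partial constant maps on $n$ points whose domain is one point or the whole set, together with the empty map. The Graham--Houghton graph of the non-zero class is a tree with $n$ $\gL$-classes and $n+1$ $\gR$-classes. So the rank is $n+1$ and the idempotent rank is $2n$.

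The hypothesis on $\gL$-classes holds for $\la E(I)\ra$ whenever $I$ is an ideal of the endomorphism monoid of a finite structure in which any two isomorphic retracts are related by an automorphism. Indeed, $\gJ$-related idempotents have isomorphic images, and idempotents with the same image are $\gL$-related. Sets, vector spaces and uniform partitions are such structures.
\end{rem}

\begin{eg}
Let $\cP$ be a partition of a set $X$ into $m\geq2$ blocks of size $n\geq2$, and let $S=\cE(X,\cP)$ be generated by the idempotent transformations that preserve $\cP$. For $g\in\cT_n$, let $e_{ij;g}$ map the $j$th block into the $i$th by $g$, and fix all other points. These idempotents lie in one $\gJ$-class $J$, which has one $\gL$-class for each omitted block. The elements of $U_J$ map each block into itself, so these $m$ classes are the sources. If $g$ is singular, then $e_{ij;g}=ue_{ij;f}$ for some $u\in U_J$ and $f\in\cS_n$, and the resulting arc of type (c) prevents its $\gR$-class from lying in a sink. The sinks are the remaining $n!\binom m2$ $\gR$-classes, each containing two idempotents, $e_{ij;f}$ and $e_{ji;f^{-1}}$. We may view them as the edges of the complete graph on $m$ vertices, with each edge repeated $n!$ times. Then $d=0$ and $\iota(J)=\rho(J)=n!\binom m2$, and the least dijoins consisting of idempotents are the strongly connected orientations of this multigraph. This explains the corresponding terms in the rank and enumeration formulae of \cite{DE}.
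\end{eg}

Our last application in this section is to a finite ring $\Lambda$ with $1\neq0$. Let $N$ be its Jacobson radical, and write $\Lambda/N\cong\prod_{i=1}^rM_{n_i}(\mathbb F_{q_i})$. Choose a primitive idempotent $p_i$ of $\Lambda$ belonging to the $i$th factor. The case $\Lambda=M_n(\mathbb F_q)$ of part (ii) is due to Dawlings \cite{Dawlings}.

\begin{thm}\label{thm:ring}
Let $S$ be the multiplicative semigroup generated by a non-empty set of idempotents of $\Lambda$ that is closed under conjugation by units.
\begin{enumerate}[\rm(i)]
\item We have $\rank(S)=\idrank(S)$.
\item If $S=\la E(\Lambda)\ra$, then
\[
\rank(S)=\idrank(S)=1+\sum_{i=1}^r\frac{q_i^{n_i}-1}{q_i-1}\,\max\big(|p_iN(1-p_i)|,\,|(1-p_i)Np_i|\big).
\]
\end{enumerate}
\end{thm}

\begin{proof}
If $e,f$ are $\gJ$-related idempotents, then $e\Lambda\cong f\Lambda$. By the Krull--Schmidt theorem, $(1-e)\Lambda\cong(1-f)\Lambda$, so $e$ and $f$ are conjugate by a unit. Thus (i) follows from Corollary \ref{cor:trans}.

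For (ii), note that each idempotent other than $1$ is a product of commuting idempotents $1-p$ with $p$ primitive. So only the class $\{1\}$, which contributes $1$, and the classes $J=J_{1-p}$ contribute to the sum in Theorem \ref{thm:rank}. Suppose $f\neq1$ is an idempotent with $J_f\geq J$. Then $(1-p)\Lambda$ is isomorphic to a summand of $f\Lambda$, and the Krull--Schmidt theorem shows that $f$ is conjugate to $1-p$. An automorphism of a finite semigroup cannot move a $\gJ$-class strictly upwards, so $J_f=J$. Hence $U_J=\{1\}$, and $\rho(J)$ is the larger of the numbers of $\gR$- and $\gL$-classes in $J$.

Each primitive idempotent is conjugate to exactly one $p_i$. Fix $i$, and drop it from the notation. The units permute transitively the $\gJ$-classes containing conjugates of $1-p$. So their total contribution is the larger of the numbers of $\gR$- and $\gL$-classes containing such conjugates. The map $e\mapsto1-e$ interchanges $\gR$ and $\gL$ on idempotents, so we may count these classes of $\Lambda$ for the conjugates of $p$ instead.

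Put $a=|pN(1-p)|$ and $b=|(1-p)Np|$. The centraliser of $p$ in the unit group is the product of the unit groups of $p\Lambda p$ and $(1-p)\Lambda(1-p)$. Comparing orders with those in $\Lambda/N$, we see that the number of conjugates of $p$ is $ab$ times the number of rank $1$ idempotents in $M_n(\mathbb F_q)$; that is, $ab\,q^{n-1}(q^n-1)/(q-1)$. The idempotents $\gR$-related to $p$ form the set $p+p\Lambda(1-p)$, which has size $aq^{n-1}$ and consists of conjugates of $p$. So there are $b(q^n-1)/(q-1)$ $\gR$-classes and, dually, $a(q^n-1)/(q-1)$ $\gL$-classes.
\end{proof}

\section{The ideals of $\cT_n$}\label{sect:Knr}

Finally, we turn to enumeration. For $2\leq r\leq n-1$, let $K(n,r)$ be the ideal of $\cT_n$ consisting of the maps of rank at most $r$. Howie and McFadden \cite{HM90} showed that it is generated by its idempotents of rank $r$, and that its idempotent rank is the Stirling number $S(n,r)$. Its generating sets are also studied in \cite{AB15}. Let $\mu(n,r)$ be the number of its minimal idempotent generating sets. For $r=n-1$, this is the number of strongly connected tournaments, for which Wright \cite{Wright} gave a recurrence, and Moon and Moser \cite{MM} proved that almost all tournaments are strongly connected. We extend the latter result to all $r$.

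Let $V$ be the set of $r$-subsets of $\{1,\ldots,n\}$. For a partition $\pi$ of $\{1,\ldots,n\}$ into $r$ blocks, let $N(\pi)\sub V$ be its set of transversals; note that $|N(\pi)|\geq2$. In the top $\gJ$-class of $K(n,r)$, the $\gL$-classes are indexed by $V$, the $\gR$-classes by the partitions $\pi$, and the idempotents by the pairs $(\pi,T)$ with $T\in N(\pi)$. A minimal idempotent generating set has exactly one member in each of these $\gR$-classes, so it is given by a choice $h(\pi)\in N(\pi)$ for each $\pi$. By Theorem \ref{thm:dijoin}, a choice $h$ gives a generating set if and only if the arcs $T\to h(\pi)$, for $T\in N(\pi)$, form a strongly connected digraph on $V$.

We need the following bound of Karger and Stein \cite{KS}. Suppose a graph with $a$ vertices has non-negative edge weights, and every cut has weight at least $\kappa>0$. Then, for each integer $k\geq1$, at most $a^{2k}$ cuts have weight at most $k\kappa$.

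\begin{thm}\label{thm:count}
As $n\to\infty$, uniformly for $2\leq r\leq n-1$,
\[
\mu(n,r)=\big(1-O(e^{-n/3})\big)\prod_{k=2}^{n-r+1}k^{\binom nkS(n-k,r-1)}.
\]
\end{thm}

\begin{proof}
The size of $N(\pi)$ is the product of the block sizes of $\pi$, and each $k$-set is a block of $S(n-k,r-1)$ partitions. So the displayed product is the number of choices $h$. We bound the probability that a uniformly random $h$ fails to give a generating set. Put $a=\binom nr$ and $\kappa=S(n,r)/a$. By symmetry and double counting,
\begin{equation}\label{eq:kappa}
\sum_{\pi:\,T\in N(\pi)}\frac1{|N(\pi)|}=\kappa\qquad\text{for each $T\in V$.}
\end{equation}

If $h$ fails, there is a non-empty proper subset $X$ of $V$ such that $h(\pi)\notin X$ whenever $N(\pi)\not\sub X$. For a given $X$, this has probability
\[
\prod_{\pi:\,N(\pi)\not\sub X}\Big(1-\frac{|N(\pi)\cap X|}{|N(\pi)|}\Big)\leq e^{-\psi(X)},
\qquad\text{where}\quad
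\psi(X)=\sum_\pi\frac{|N(\pi)\cap X|\,|N(\pi)\sm X|}{|N(\pi)|\,(|N(\pi)|-1)}.
\]
The function $\psi$ is the cut function of a weighted graph on $V$, in which each $\pi$ adds $1/(|N(\pi)|(|N(\pi)|-1))$ to the weight of each pair in $N(\pi)$. So it is submodular, and it is invariant under $\cS_n$ and under complementation.

We claim that $\psi(X)\geq\kappa$ for every non-empty proper subset $X$. By Lemma \ref{lem:atom}, we may assume $X$ is a part of an $\cS_n$-invariant partition of $V$ with at least two parts. If $|X|=1$, then $\psi(X)=\kappa$ by \eqref{eq:kappa}. Suppose $|X|\geq2$, and call two $r$-sets \emph{adjacent} if they share $r-1$ points. The adjacent pairs form one orbit of $\cS_n$, and they form a connected graph on $V$. So $X$ contains no adjacent pair. By varying the representative of one non-singleton block of $\pi$, we see that $X$ contains at most half of $N(\pi)$. Therefore $\psi(X)\geq\frac12\sum_\pi|N(\pi)\cap X|/|N(\pi)|=\frac12|X|\kappa\geq\kappa$, as claimed.

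Each cut corresponds to two sets $X$. Grouping the sets according to the integer $k\geq1$ with $k\kappa\leq\psi(X)<(k+1)\kappa$, we find that the probability of failure is at most
\[
\sum_{k\geq1}2a^{2k+2}e^{-k\kappa}\leq4a^4e^{-\kappa},\qquad\text{provided $a^2e^{-\kappa}\leq\tfrac12$.}
\]

It remains to estimate $\kappa$. If $r=n-1$, then $a=n$ and $\kappa=(n-1)/2$, so the bound is $O(e^{-n/3})$. If $r=2$, then $\kappa=(2^{n-1}-1)/\binom n2$. Now suppose $3\leq r\leq n-2$. The sum in \eqref{eq:kappa} has $r^{n-r}$ terms, and $|N(\pi)|\leq2^{n-r}$, so $\kappa\geq(r/2)^{n-r}$. The logarithm of this expression is concave in $r$, so $\kappa\geq\min\big((3/2)^{n-3},(n-2)^2/4\big)$. Hence, for large $n$, we have $\kappa\geq(n-2)^2/4$ whenever $2\leq r\leq n-2$. Since $a\leq2^n$, the bound is again $O(e^{-n/3})$.
\end{proof}

\begin{rem}
The remaining proper ideal, $K(n,1)$, is a right zero semigroup, and is its own unique generating set.
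\end{rem}

\end{document}
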